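\documentclass[12pt]{amsproc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\CE{{\mathcal E}}
\def\CL{{\mathcal L}}
\def\CR{{\mathcal R}}
\def\C{{\mathbb C}}
\def\H{{\mathbb H}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}

\begin{document}

\title[Riesz transforms]
{An elementary approach to Riesz transforms on Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the dimension-free $L^p$ bounds for Riesz transforms
on the Heisenberg group and on the reduced Heisenberg group. It uses one
explicit convex function, the commutation relations and a binomial series.
The same argument gives dimension-free bounds for the Riesz transforms of
every order.
\end{abstract}

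\maketitle

\section{Introduction}

The purpose of this paper is to give a direct proof of the dimension-free
estimates which Sanjay and Thangavelu \cite{ST} obtained for the Riesz
transforms on the reduced Heisenberg group, and for certain higher order Riesz
transforms on the Heisenberg group. Both of their proofs start from the theorem
of Coulhon, M\"uller and Zienkiewicz \cite{CMZ}. We do not assume that theorem.
Our argument makes no use of dilations, so it treats the two groups together.
We begin with the notation.

Throughout, $G$ is either the Heisenberg group $\H^n=\C^n\times\R$, with product
$(z,t)(z',t')=(z+z',t+t'+\frac12\operatorname{Im}(z\cdot\overline{z'}))$, or
the reduced group $\H^n/\Gamma$, where $\Gamma=\{0\}\times2\pi\Z$. On $G$ we
have the left invariant vector fields
$$ T=\partial_t,\qquad X_j=\partial_{x_j}+\tfrac12y_j\partial_t,\qquad
Y_j=\partial_{y_j}-\tfrac12x_j\partial_t\qquad(1\le j\le n) $$
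and the sublaplacian $\CL=-\sum_j(X_j^2+Y_j^2)$. With $Z_j=X_j-iY_j$ and
$\bar Z_j=X_j+iY_j$, the Riesz transforms are $R_j=Z_j\CL^{-1/2}$ and
$\bar R_j=\bar Z_j\CL^{-1/2}$. For $1<p<\infty$ we put $q=p/(p-1)$ and
$p^*=\max(p,q)$.

\begin{thm}\label{main}
For all $n\ge1$, $1<p<\infty$ and $f\in L^p(G)$,
$$ \Big\|\Big(\sum_{j=1}^n|R_jf|^2+\sum_{j=1}^n|\bar R_jf|^2\Big)^{1/2}\Big\|_p
\le 800\,(p^*)^2\,\|f\|_p .$$
\end{thm}

With an unspecified constant $C_p$, this is the theorem of \cite{CMZ} when
$G=\H^n$ and Theorem 1.1 of \cite{ST} when $G=\H^n/\Gamma$. In \cite{CMZ} the
Riesz transforms are written as averages of Hilbert transforms along curves.
One then needs the $L^p$ boundedness of the Hilbert transform along a parabola,
and estimates uniform in $n$ drawn from the explicit formula for the heat
kernel. Lust-Piquard \cite{LP} extended the result to groups of Heisenberg type.
The passage to $\H^n/\Gamma$ in \cite{ST} requires in addition an operator
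valued form of de Leeuw's transference theorem. For $p\le2$ there is now
another method: Mao, Wang and Zhang \cite{MWZ}, adapting the obstacle problem of
Ouyang, Spector and Stockdale \cite{OSS}, obtain a bound valid on all stratified
groups. They also show that no such universal bound exists for $p>2$.

The proof below uses no kernel estimates, singular integral theory,
interpolation or transference. Its plan is as follows. Put $R=(R_1,\dots,R_n)$
and
$$ S=-iT\CL^{-1},\qquad M=|1+2S|^{1/2},\qquad V=R(1+M)^{-2}. $$
A single inequality of Littlewood--Paley type, proved by differentiating a
convex function twice, shows that on $L^p$
$$ \|VM\|=O(1),\qquad \|V\|=O(\sqrt n),\qquad \|S\|=O(1/n). $$
For large $n$ the third bound lets us invert $M$ by the binomial series, and
then the first bound controls $V$. For the remaining $n$ the second bound
does so. Since $R=2(V+VM+VS)$, the theorem follows.

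Several of the ingredients are borrowed. Bilinear inequalities of the kind we
use are well known, see Dragi\v cevi\'c and Volberg \cite{DV1} and Carbonaro
and Dragi\v cevi\'c \cite{CD}. Our convex function is a variant of the Bellman
function of Nazarov and Treil \cite{NT} used there, modified so that it is given
by one formula and needs no mollification. The closest work on $\H^n$ is that
of Ba\~nuelos, Baudoin and Chen \cite{BBC}. They use martingales to bound
operators which, up to conjugation, are the components of $V+VM$, and deduce an
estimate for the commutators $[\bar Z_j,\CL^{1/2}]$. The idea of bounding
$T\CL^{-1}$ by writing $T$ as a commutator inside a semigroup integral appears
in Baudoin and Chen \cite{BC}. Correcting for a shift of the spectrum by a
multiplier is familiar from the Gaussian and Hermite settings, see Meyer
\cite{Me} and \cite{DV2}. What we add is the way in which the three bounds above
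combine to give the Riesz transforms themselves.

We next consider transforms of higher order. Let
$$ W=(W_1,\dots,W_{2n})=(Z_1,\dots,Z_n,\bar Z_1,\dots,\bar Z_n), $$
and for a word $I=(i_1,\dots,i_m)\in\{1,\dots,2n\}^m$ let
$W_I=W_{i_1}\cdots W_{i_m}$.

\begin{thm}\label{higher}
For $1<p<\infty$ and $m\ge1$ there is a constant $C_{p,m}$, independent of $n$,
such that for all $f\in L^p(G)$
$$ \Big\|\Big(\sum_{I\in\{1,\dots,2n\}^m}|W_I\CL^{-m/2}f|^2\Big)^{1/2}\Big\|_p
\le C_{p,m}\|f\|_p .$$
\end{thm}

A homogeneous polynomial $P$ of degree $m$ in $\zeta=(z,\bar z)$ can be written
in exactly one way as $P=\sum_Ic_I\zeta_{i_1}\cdots\zeta_{i_m}$ with $c_I$
symmetric in $i_1,\dots,i_m$. We set
$$ P(W)=\sum_Ic_IW_I,\qquad \|P\|=\Big(\sum_I|c_I|^2\Big)^{1/2}. $$
For a bigraded solid harmonic $P$, a Riesz transform $R_P$ is defined in
\cite{ST} by means of the Weyl correspondence, which is this symmetric
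substitution read in the Schr\"odinger representations. Thus $R_P$ is
$P(W)\CL^{-m/2}$ or $\CL^{-m/2}P(W)$, according to the side on which multipliers
are taken to act. Other choices of convention only exchange $z$ with $\bar z$ or
introduce a factor whose modulus depends on $m$ alone. The next result covers
all of these.

\begin{thm}\label{poly}
For every homogeneous polynomial $P$ of degree $m$, the operators
$P(W)\CL^{-m/2}$ and $\CL^{-m/2}P(W)$ have norm at most $C_{p,m}\|P\|$ on
$L^p(G)$, $1<p<\infty$. In particular, their norm is at most $C_{p,m}$ when $P$
lies in the $U(n)$-orbit of $z_j^a\bar z_k^b$, $a+b=m$.
\end{thm}

The last assertion contains Theorem 1.6 of \cite{ST}. The first gives the
dimension-free estimate conjectured there for all solid harmonics, with
$\|P\|$ as the normalisation. The characterisation of the operators $R_P$ and
the weak type estimates in \cite{ST} are separate matters, which we do not
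discuss.

\section{First order Riesz transforms}

This section contains the whole proof of Theorem \ref{main}. Write
$\nabla=(X_1,\dots,X_n,Y_1,\dots,Y_n)$ and $A=\CL^{1/2}$. Besides the spectral
theorem we use two basic facts, valid for a sublaplacian on any connected
unimodular Lie group (see \cite{Hu}, \cite{Str}, \cite{VSC}).

\begin{itemize}
\item[(a)] $\CL$ is essentially self-adjoint on $C_c^\infty(G)$. Hence the
domain of $\CL$ consists of all $h\in L^2$ with $\CL h\in L^2$, and that of $A$
of all $h\in L^2$ with $\nabla h\in L^2$, derivatives being taken in the sense
of distributions. Moreover $C_c^\infty(G)$ is a core for $A$ and
$\|Ah\|_2=\|\nabla h\|_2$.
\item[(b)] $e^{-s\CL}$ is right convolution with a probability measure, and by
subordination so is $e^{-sA}$.
\end{itemize}

The operator $A$ is injective, because $\nabla h=0$ forces $h$ to be constant
and $G$ has infinite measure. With $Z=(Z_1,\dots,Z_n)$ we have
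$|Zh|\le\sqrt2\,|\nabla h|$, so $R=ZA^{-1}$ is bounded on $L^2$.

Functions may take values in any $\C^N$, with the Euclidean norm $|\cdot|$, and
operators act on each component. We fix $p$ and write $\|\cdot\|$ for the $L^p$
operator norm, with the supremum taken over $N$. All the operators we estimate
are bounded on $L^2$, so it is enough to test them on $C_c^\infty$. We put
$$ K=5p^*,\qquad f_s=e^{-sA}f,\qquad \nabla_+=(\partial_s,\nabla). $$
Note that $|\nabla_+f_s|^2=|Af_s|^2+|\nabla f_s|^2$. The only $L^p$ estimate
we need is the following one, which is proved at the end of the section.

\begin{thm}\label{bil}
For vector valued $f,g\in C_c^\infty(G)$,
$$ \int_0^\infty\Big(\int_G|\nabla_+f_s|\,|\nabla_+g_s|\Big)\,s\,ds
\le K\|f\|_p\|g\|_q .$$
\end{thm}

The Heisenberg structure enters through $[Y_j,X_j]=T$, all other brackets of
the basic fields being zero. It follows that $[\CL,X_j]=-2Y_jT$ and
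$[\CL,Y_j]=2X_jT$, and so
\begin{equation}\label{comm}
\CL Z_j=Z_j(\CL-2iT).
\end{equation}
It also follows that $nT=\sum_j(Y_jX_j-X_jY_j)$. Integration by parts and the
Cauchy--Schwarz inequality then give
\begin{equation}\label{centre}
n\,|\langle Tu,v\rangle|\le\int_G|\nabla u|\,|\nabla v|
\end{equation}
whenever $u,v$ are in the domain of $A$ and $Tu\in L^2$.

As $\CL$ commutes with central translations, $\CL$ and $-iT$ have a joint
spectral resolution. By \eqref{centre},
$n|\langle Tu,u\rangle|\le\|Au\|_2^2$. Hence $S=-iT\CL^{-1}$ is self-adjoint
with norm at most $1/n$ on $L^2$. Therefore
$$ M=|1+2S|^{1/2},\qquad V=R(1+M)^{-2} $$
are bounded on $L^2$, and $A$, $S$, $M$ commute. (The absolute value matters
only when $n=1$.)

\begin{lem}\label{inter}
For every bounded Borel function $F$ we have $F(A)R=RF(MA)$. Moreover
$VM^2=V(1+2S)$.
\end{lem}

\begin{proof}
Let $E$ be the spectral subspace of $\CL$ for a compact subinterval of
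$(0,\infty)$. On $E$ the operator $\CL'=\CL(1+2S)$ is bounded and self-adjoint,
and equals $\CL-2iT$. For $h\in E$, \eqref{comm} applied to $A^{-1}h$ gives
$\CL Rh=R\CL'h$, and $Rh$ lies in the domain of $\CL$ by (a). So $R$ intertwines
the resolvents of $\CL'$ and $\CL$, and consequently
$$ \Phi(\CL)R=R\,\Phi(\CL') $$
on $E$ for all bounded Borel functions $\Phi$ on $\R$. By density this holds on
$L^2$. The choice $\Phi(x)=F(|x|^{1/2})$ gives the first assertion. The choice
$\Phi=\mathbf 1_{(-\infty,0)}$ shows that $R$ vanishes on the spectral subspace
where $1+2S<0$. Thus $RM^2=R(1+2S)$, and we multiply on the right by
$(1+M)^{-2}$.
\end{proof}

\begin{prop}\label{three}
For every $n\ge1$,
\begin{equation}\label{bounds}
\|VM\|\le\sqrt2\,K,\qquad \|V\|\le\sqrt{2n}\,K,\qquad \|S\|\le\frac{4K}n .
\end{equation}
Consequently $\|V\|\le4\sqrt2\,K^{3/2}$.
\end{prop}

\begin{proof}
Since $Z=RA$, Lemma \ref{inter} gives
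\begin{align*}
Ae^{-sA}Ze^{-sA}&=RMA^2e^{-s(1+M)A},\\
e^{-sA}ZAe^{-sA}&=RA^2e^{-s(1+M)A}.
\end{align*}
Also $e^{-sA}(-iT)e^{-sA}=SA^2e^{-2sA}$. We integrate these three identities
against $s\,ds$, using the spectral theorem and
$\int_0^\infty a^2e^{-sba}\,s\,ds=b^{-2}$ for $a,b>0$. For
$f,g\in C_c^\infty$ with the appropriate numbers of components, we get
\begin{align*}
\langle VMf,g\rangle&=\int_0^\infty\langle Zf_s,Ag_s\rangle\,s\,ds,\\
\langle Vf,g\rangle&=\int_0^\infty\langle Af_s,Z^*g_s\rangle\,s\,ds,\\
\langle Sf,g\rangle&=4\int_0^\infty\langle-iTf_s,g_s\rangle\,s\,ds,
\end{align*}
where $Z^*(v_1,\dots,v_n)=-\sum_j\bar Z_jv_j$. We estimate the three integrands
by $|Zu|\le\sqrt2\,|\nabla u|$, by $|Z^*v|\le\sqrt{2n}\,|\nabla v|$ and by
\eqref{centre} respectively. Theorem \ref{bil} then gives \eqref{bounds}.

If $n\le16K$, the last assertion follows from the second bound in
\eqref{bounds}. If $n>16K$, then $2S$ has norm at most $\frac12$ on both $L^2$
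and $L^p$. The series
$$ M^{-1}=(1+2S)^{-1/2}=\sum_{k=0}^\infty\binom{-1/2}{k}(2S)^k $$
converges on both spaces, and $\|M^{-1}\|\le(1-\frac12)^{-1/2}=\sqrt2$. Hence
$\|V\|\le\|VM\|\,\|M^{-1}\|\le2K$, which is smaller than the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{inter},
$$ R=V(1+M)^2=2(VM+V+VS). $$
From \eqref{bounds} we have $\|VS\|\le4\sqrt2\,K^2$. As $K\ge10$,
Proposition \ref{three} yields
$$ \|R\|\le2\sqrt2\,(K+4K^{3/2}+4K^2)\le16K^2=400\,(p^*)^2 .$$
Since $\bar R_jf=\overline{R_j\bar f}$, the vector $(\bar R_1,\dots,\bar R_n)$
obeys the same bound, and we add the two.
\end{proof}

It remains to prove Theorem \ref{bil}. Its statement is symmetric in $(f,p)$
and $(g,q)$, so we assume $p\ge2$, that is $1<q\le2$. For $u,v$ in real
Euclidean spaces and $\varepsilon>0$, define
$$ r=\big(\varepsilon^2+|u|^{2p-2}+|v|^2\big)^{1/2},\qquad
B(u,v)=|u|^2r^{2-q}+\frac{5\,(r^q-\varepsilon^q)}{q(q-1)} .$$
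The function $B$ is nonnegative, and it is of class $C^2$ because $2p-2\ge2$.
Both $B$ and its gradient $dB$ vanish at the origin. Since $(p-1)(q-1)=1$, we
have $|u|\le r^{q-1}$.

\begin{lem}\label{convex}
The second derivative of $B$ in the direction $(\xi,\eta)$ satisfies
$$ d^2B(u,v)[(\xi,\eta)]\ge r^{2-q}|\xi|^2+r^{q-2}|\eta|^2 .$$
\end{lem}

\begin{proof}
Let primes denote derivatives in this direction. The function $r$ is the
Euclidean length of the triple $(\varepsilon,|u|^{p-1},|v|)$ of nonnegative
convex functions, so $r''\ge0$. Hence $r'^2+rr''=\frac12(r^2)''$ is at least
$r'^2$. It is also at least $|\eta|^2$, because $|u|^{2p-2}$ is convex. As
$q-1\le1$,
$$ \frac{5\,(r^q)''}{q(q-1)}\ge5r^{q-2}(r'^2+rr'')
\ge4r^{q-2}r'^2+r^{q-2}|\eta|^2 .$$
Put $\theta=2-q\in[0,1)$. Dropping the nonnegative term containing $r''$ and
using $|u|\le r^{1-\theta}$, we find
\begin{align*}
(|u|^2r^\theta)''
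&\ge2r^\theta|\xi|^2-4\theta|\xi|\,|r'|-\theta(1-\theta)r^{-\theta}r'^2\\
&\ge r^\theta|\xi|^2-\big(4\theta^2+\theta(1-\theta)\big)r^{-\theta}r'^2\\
&\ge r^{2-q}|\xi|^2-4r^{q-2}r'^2 .
\end{align*}
The sum of the two estimates is the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bil}]
Normalise $\|f\|_p=\|g\|_q=1$, regard complex vectors as real ones, and put
$$ w=(f_s,g_s),\qquad \varphi(s)=\int_GB(w). $$
By (b), $w$ is smooth on $G$ and takes its values in a ball independent of $s$.
On that ball $d^2B$ is bounded, so $|dB(w)|\le C|w|$ and $B(w)\le C|w|^2$.
Moreover $s\mapsto w$ is a bounded $C^2$ map from $[0,\infty)$ to $L^2$, with
$\partial_s^2w=\CL w$. Hence $\varphi$ is bounded, and by dominated convergence
it is of class $C^2$ with
$$ \varphi''(s)=\int_Gd^2B(w)[\partial_sw]+\int_GdB(w)\cdot\CL w .$$
Both $dB(w)$ and $\nabla(dB(w))$ are in $L^2$, so (a) allows us to integrate the
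last term by parts. Lemma \ref{convex} then gives
\begin{align*}
\varphi''(s)&=\int_G\Big(d^2B(w)[\partial_sw]
+\sum_{j=1}^n\big(d^2B(w)[X_jw]+d^2B(w)[Y_jw]\big)\Big)\\
&\ge\int_G\big(r^{2-q}|\nabla_+f_s|^2+r^{q-2}|\nabla_+g_s|^2\big)
\ge2\int_G|\nabla_+f_s|\,|\nabla_+g_s| .
\end{align*}
In particular $\varphi$ is convex. Being bounded, it has $\varphi'\le0$, so for
every $\tau>0$
$$ \int_0^\tau s\varphi''(s)\,ds
=\tau\varphi'(\tau)-\varphi(\tau)+\varphi(0)\le\varphi(0). $$
The integral in the theorem is therefore at most $\frac12\int_GB(f,g)$.

As $f$ and $g$ are bounded with compact support, we may let $\varepsilon\to0$.
For $\varepsilon=0$ we have $|u|^2r^{2-q}\le r^q\le|u|^p+|v|^q$. The limit is
thus at most
$$ 1+\frac5{q(q-1)}\le1+5(p-1)\le K. $$
This proves Theorem \ref{bil} and completes the proof of Theorem \ref{main}.
\end{proof}

\section{Riesz transforms of arbitrary order}

Here we deduce Theorems \ref{higher} and \ref{poly} from
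Proposition \ref{three}. Following \cite{ST}, we factor a transform of order
$m$ into operators of the form $A^kW_iA^{-k-1}$. In the present notation these
factors are the components of $RM^k$ and their conjugates, so no new estimate
is required.

\begin{proof}[Proof of Theorem \ref{higher}]
For $k\ge0$ we have $RM^k=VM^k+2VM^{k+1}+VM^{k+2}$, and by Lemma \ref{inter}
$$ VM^{2l}=V(1+2S)^l,\qquad VM^{2l+1}=VM(1+2S)^l .$$
Proposition \ref{three} therefore bounds $\|RM^k\|$ in terms of $p$ and $k$
alone. The same is then true of the operator
$$ \CR_kf=\big(RM^kf,\ \overline{RM^k\bar f}\,\big). $$

Let $\CE$ be the space of $L^2$ functions whose spectrum with respect to $A$ is
bounded. Since $M$ is bounded, Lemma \ref{inter} with
$F(x)=x^k\mathbf 1_{[0,b]}(x)$ and $b$ large shows that $R$ preserves $\CE$ and
that $A^kR=RM^kA^k$ on $\CE$. Recall that $Z=RA$ and that $A$ commutes with
complex conjugation. It follows that $W$ preserves $\CE$ and
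$$ A^kW=\CR_kA^{k+1}\quad\text{on }\CE. $$
By induction on $m$, the vector $W^mh=(W_Ih)_I$ equals
$\CR_0\CR_1\cdots\CR_{m-1}A^mh$ for $h\in\CE$. As $A^m\CE$ is dense in $L^2$,
$$ W^m\CL^{-m/2}=\CR_0\CR_1\cdots\CR_{m-1}. $$
Our bounds hold for vector valued functions, so they can be multiplied, and
the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
The Cauchy--Schwarz inequality gives $|P(W)h|\le\|P\|\,|W^mh|$ pointwise, so the
bound for $P(W)\CL^{-m/2}$ follows from Theorem \ref{higher}. The operator
$\CL^{-m/2}P(W)$ is the adjoint of $(-1)^m\bar P(W)\CL^{-m/2}$, where $\bar P$ is
the complex conjugate of $P$, and $\|\bar P\|=\|P\|$. The constants obtained
above depend on $p$ only through $p^*$, so duality gives the same bound for
this operator.

Finally, $\sigma\in U(n)$ acts on $\zeta=(z,\bar z)$ by the unitary matrix
$\sigma\oplus\bar\sigma$, and hence acts unitarily on the tensor $(c_I)$. So
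$\|P\|$ is constant on orbits, and
$\|z_j^a\bar z_k^b\|^2=a!\,b!/m!\le1$.
\end{proof}

\section{Riesz transforms for special Hermite expansions}

We close with a consequence on $\C^n$, obtained by the restriction argument
indicated in \cite[Section 4]{ST}. Define the special Hermite operator $L$ and
the operators $W_I(1)$ by $\CL(e^{it}f)=e^{it}Lf$ and
$W_I(e^{it}f)=e^{it}W_I(1)f$ for $f=f(z)$. The case $m=1$ of the next result is
the dimension-free part of \cite[Theorem 4.1]{ST}.

\begin{cor}
For $1<p<\infty$, $m\ge1$ and $f\in L^p(\C^n)$,
$$ \Big\|\Big(\sum_{I\in\{1,\dots,2n\}^m}|W_I(1)L^{-m/2}f|^2\Big)^{1/2}\Big\|_p
\le C_{p,m}\|f\|_p ,$$
with $C_{p,m}$ independent of $n$.
\end{cor}

\begin{proof}
The functions $e^{it}f(z)$, $f\in L^2(\C^n)$, form an eigenspace of $T$ in
$L^2(\H^n/\Gamma)$, and this space reduces $\CL$. Hence
$W_I\CL^{-m/2}(e^{it}f)=e^{it}W_I(1)L^{-m/2}f$. Now apply Theorem \ref{higher}
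with $G=\H^n/\Gamma$.
\end{proof}

\end{document}
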